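\documentclass[letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{obs}[lemma]{Observation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\db}{\mathrm{db}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfe}{\mathbf{e}}

\title{Degree-Bounded Group Steiner Tree in General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Degree-Bounded Group Steiner Tree problem we seek a cheap tree that joins a root to each of $k$ groups of vertices and obeys a degree bound at every vertex. Polylogarithmic bicriteria approximations were known in polynomial time for graphs of bounded treewidth, and for general graphs only in quasi-polynomial time. We give two randomized polynomial-time algorithms for arbitrary $n$-vertex graphs. For $k\le\mathrm{poly}(n)$, the first violates the degree bounds by a factor $O(\log^2 n)$ and has cost ratio $O(\log^2 n\log k)$, which is the ratio known without any degree bounds. The second has polylogarithmic cost ratio and violates the bounds by a factor $O(\log n)$, which is optimal unless $\mathrm{NP}\subseteq\mathrm{BPP}$. In particular, it gives a tight $O(\log n)$-approximation for Minimum-Degree Group Steiner Tree.
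\end{abstract}

\section{Introduction}

Network design asks for cheap subgraphs with prescribed connectivity, and often these subgraphs must also have small degrees. If the vertices to be connected are known in advance, both goals can be met up to constant factors~\cite{LNSS}. Much less is known when the algorithm must also decide which vertices to connect.

\subparagraph{Group Steiner Tree with Degree Bounds.}
The input is an $n$-vertex graph $G=(V,E)$ with costs $c\in\R_{\ge0}^E$, a root $r$, groups $S_1,\dots,S_k\subseteq V$, and bounds $\db_v\in\mathbb Z_{>0}$. A solution is a tree that contains $r$, meets every group, and has degree at most $\db_v$ at each $v$. We assume that a solution exists and write $\opt$ for the minimum cost. Hajiaghayi asked for approximation algorithms for this problem in 2016 (see~\cite{GKL}).

\subparagraph{Beyond Bounded Treewidth.}
Without degree bounds, one embeds $G$ into a tree~\cite{FRT} and rounds a linear program there~\cite{GKR}, obtaining ratio $O(\log^2n\log k)$. The embedding loses all control of degrees. For this reason, earlier polylogarithmic results either restrict the graph or take superpolynomial time. The table lists the known bounds for $k\le\mathrm{poly}(n)$. Our starting point is its second row, the theorem of Dinitz, Kortsarz and Li~\cite{DKL}.

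\begin{center}
\begin{tabular}{lllll}
 & graphs & time & cost ratio & degree violation\\\hline
\cite{GKL} & trees & polynomial & $O(\log n\log k)$ & $O(\log n)$\\
\cite{DKL} & treewidth $\tw$ & $n^{O(\tw\log\tw)}$ & $O(\log^2n)$ & $O(\log^2n)$\\
\cite{GKL} & all & $n^{O(\log n)}$ & $O(\log n\log k)$ & $O(\log^2n)$\\
\cite{BLR} & all & $n^{O(1/\epsilon)}$ & $O(n^\epsilon)$ & $O(n^\epsilon)$\\\hline
Theorem~\ref{thm:cost} & all & polynomial & $O(\log^2n\log k)$ & $O(\log^2n)$\\
Theorem~\ref{thm:degree} & all & polynomial & $O(\log^4n\log\log n\log k)$ & $O(\log n)$
\end{tabular}
\end{center}

\subsection{Our Results and Techniques}

Our first result removes the treewidth hypothesis from~\cite{DKL} and keeps the degree violation.

\begin{theorem}\label{thm:cost}
There is a randomized polynomial-time algorithm that, on any graph, returns with probability at least $1/2$ a tree $H$ containing $r$ and meeting every group, with
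\[
c(H)=O(\log^2n\log k)\cdot\opt\qquad\text{and}\qquad \deg_H(v)=O(\log n\log(nk))\cdot\db_v\quad\text{for all }v.
\]
\end{theorem}

Our second result gives up some logarithmic factors in the cost and reaches the optimal degree violation.

\begin{theorem}\label{thm:degree}
There is a randomized polynomial-time algorithm that, on any graph, returns with probability at least $1/2$ a tree $H$ containing $r$ and meeting every group, with
\[
c(H)=O(\log^4n\log\log n\log k)\cdot\opt\qquad\text{and}\qquad \deg_H(v)=O(\log(nk))\cdot\db_v\quad\text{for all }v.
\]
\end{theorem}

Stars already encode Set Cover~\cite{KN}. So violation $o(\log n)$ is impossible unless $\mathrm{NP}\subseteq\mathrm{BPP}$, even for zero costs and $k\le\mathrm{poly}(n)$~\cite{DS}. Taking zero costs and trying every uniform bound, Theorem~\ref{thm:degree} gives a tight $O(\log n)$-approximation for Minimum-Degree Group Steiner Tree. As far as we know, violation $O(\log n)$ was previously achieved only on trees, even allowing quasi-polynomial time.

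One would most like a single algorithm with the cost of Theorem~\ref{thm:cost} and the degrees of Theorem~\ref{thm:degree}. We do not obtain this. Also, on graphs of bounded treewidth the cost ratio of~\cite{DKL} remains better than ours. Matching it on all graphs would improve the best ratio we know of for Group Steiner Tree without degree bounds.

\medskip
Both theorems are proved by reduction to a \emph{tree selection} problem, studied in Section~\ref{sec:selection}. Its LP relaxation is of the kind used in~\cite{GKR,GKL,DKL}. We round it from the top down and, as in the algorithm for trees in~\cite{GKL}, we double the sampling rate during the first $O(\log\log n)$ steps. The obstacle is that a vertex of $G$ has many copies, so doubling inflates its degree. Our remedy is to \emph{close} a vertex as soon as its fractional load is large. Such a vertex is already fractionally connected to the root. Hence everything that hangs from it can be sampled at once, and it is never loaded again. The fractional connections are rounded only at the end, using~\cite{LNSS}.

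The reductions, in Sections~\ref{sec:cost} and~\ref{sec:degree}, cut an optimal tree recursively into pieces and give each piece a canonical center. Arbitrary centers would yield $n^{\Theta(\log n)}$ root-to-leaf sequences. We assign $O(\log n)$ \emph{levels} to the vertices so that a piece can reach its center through a fixed low-degree structure, starting from a vertex of its highest level. Along nested pieces, both level and scale move in one direction, and this leaves only polynomially many sequences. The exponent of this polynomial is a large constant.

\subsection{Other Related Work}

Kortsarz and Nutov~\cite{KN} gave an $O(\log^3n)$-approximation for the minimum-degree problem on graphs of bounded treewidth, by first connecting each separator with few edges. Hathcock, Kortsarz and Ravi~\cite{HKR} extended~\cite{DKL} to directed graphs of bounded treewidth. The cost is hard to approximate within $\log^{2-\epsilon}k$ even on trees~\cite{HK}.

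Several of our tools come from elsewhere. Trees with many copies of each vertex were used for Group Steiner Tree in~\cite{BM,HHZ}. Promoting overloaded vertices to a higher level is the idea of the low-degree hierarchy of Duan and Pettie~\cite{DP}, and Long~\cite{Long} uses low-degree, low-diameter Steiner trees for distance oracles. A recursion in two monotone parameters appears in~\cite{FM} for planar digraphs. Section~\ref{sec:cost} adapts the bunches of Thorup and Zwick~\cite{TZ}, and Section~\ref{sec:degree} uses the exponential shifts of~\cite{MPVX}.

\subsection{Notation}

We write $d_H(\cdot,\cdot)$ for distances in a graph $H$, $\delta(W)$ for the edges leaving a vertex set $W$, and $\delta^+(W)$ for the arcs leaving it. The value of a vector on a set is the sum of its entries there. In a rooted tree, $\pi(q)$ is the parent of $q$, and $\Lambda^*(q)$ is the set of its descendants, including $q$. Euler's number is $\bfe$. We assume $n,k\ge4$ and fix an indexing of $V$ for breaking ties.

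We may assume $1\le c_e\le n$ for all $e$. Indeed, guess the largest edge cost $c^*$ of an optimal tree and delete all costlier edges. If $c^*=0$, give the remaining edges cost $1$. Otherwise raise all costs below $c^*/n$ to $c^*/n$, which at most doubles the optimum, and rescale. We return the best outcome over all guesses.

Fix an optimal tree $T^*$, which we may assume has an edge. Walk around $T^*$ from $r$, using each edge twice, and omit the last step. We call this walk the \emph{tour} and its visits \emph{positions}. A vertex $v$ occupies at most $\db_v$ positions, and we identify a position with its vertex when no confusion arises. An \emph{interval} $K$ is a nonempty set of consecutive positions, and $\len(K)$ is the cost of the tour from its first position to its last. It is \emph{proper} if it has at least two positions; then $1\le\len(K)\le2\opt\le2n^2$. The \emph{left half} of a proper interval consists of the positions at most $\len(K)/2$ along the tour from the first one, and the others form the \emph{right half}. Both halves are nonempty and have length at most $\len(K)/2$.

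\section{A Tree Selection Problem}\label{sec:selection}

Besides the instance, we are given two objects in this section. The first is an \emph{auxiliary digraph} $\vec G$ on $V$. It has an \emph{ordinary} arc of cost $c_e$ for each orientation of each edge $e$, and polynomially many \emph{free} arcs with nonnegative costs. A walk \emph{loads} $v$ if it enters $v$ by an ordinary arc. For a vector $u\ge0$ of arc capacities, $\cost(u)$ is the sum over all arcs of capacity times cost.

\begin{definition}
$\vec G$ is \emph{$\kappa$-realizable} if the following holds. For every capacity vector $u$ on the free arcs in which at most one unit of capacity leaves each vertex, there is $w\in\R_{\ge0}^E$ with
\[
c\cdot w\le\cost(u),\qquad w(\delta(v))\le\kappa\ \ \forall v\in V,\qquad w(\delta(W))\ge\min\{1,u(\delta^+(W))\}\ \ \forall W\subseteq V.
\]
\end{definition}

The second object is a rooted \emph{candidate tree} $\bfT$ of height $D\ge1$. Each node $q$ has a label $z_q\in V$, and the root has label $r$. A \emph{selection} is a subtree containing the root, together with a walk in $\vec G$ from $z_q$ to $z_{\pi(q)}$ for each of its non-root nodes $q$. It is an \emph{$(\alpha,\beta)$-selection} if
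\begin{itemize}
\item {\bf (covering)} every group contains the label of a selected node,
\item {\bf (cost)} the walks have total cost at most $\alpha\cdot\opt$, and
\item {\bf (load)} each vertex $v$ is loaded by at most $\beta\cdot\db_v$ of the walks.
\end{itemize}

\begin{theorem}\label{thm:selection}
Suppose that $\vec G$ is $\kappa$-realizable, $D=O(\log n)$, and an $(\alpha,\beta)$-selection exists, where $\kappa$ and $\beta\ge1$ are given. In time $\mathrm{poly}(n,k,|\bfT|)$ we can find, with probability at least $0.7$, a tree in $G$ containing $r$ and meeting every group, with cost $O(\alpha\log n\log k)\cdot\opt$ and degree $O(\kappa+\beta\log(nk)\db_v)$ at each $v$.
\end{theorem}

The last step of the algorithm uses the following known result.

\begin{theorem}[\cite{LNSS}]\label{thm:lnss}
Let $r\in R\subseteq V$ and $b\in\mathbb Z_{>0}^V$. Suppose that $w\in[0,1]^E$ has $w(\delta(v))\le b_v$ for all $v$, and $w(\delta(W))\ge1$ for all $W$ that meet $R$ and avoid $r$. Given $R$ and $b$, one can find in polynomial time a tree containing $R$ with cost at most $2\,c\cdot w$ and degree at most $2b_v+3$ at each $v$.
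\end{theorem}

\subsection{The LP relaxation}

Let $B_v=\beta\cdot\db_v$. The variable $x_q$ indicates that $q$ is selected, and $y^t_q\ge0$ indicates that $q$ is used to cover $S_t$; we set $y_q^t=0$ if $z_q\notin S_t$. Each non-root node $q$ has a flow $f^q$ of value $x_q$ from $z_q$ to $z_{\pi(q)}$ in $\vec G$. We minimize $\sum_q\cost(f^q)$ subject to
\begin{align}
x_{\mathrm{root}}=1,\qquad 0\le x_q&\le x_{\pi(q)} &&\forall\text{ non-root }q,\notag\\
\sum_q y_q^t=1,\qquad \sum_{q\in\Lambda^*(p)}y^t_q&\le x_p&&\forall p,t,\label{lp:cover}\\
\sum_{q\in\Lambda^*(p)\setminus\{p\}}f^q(\text{ordinary arcs entering }v)&\le B_vx_p&&\forall p,v.\label{lp:load}
\end{align}
Shortening the walks of an $(\alpha,\beta)$-selection to paths gives a solution, so the optimum is at most $\alpha\cdot\opt$.

Take an optimal solution and delete the nodes with $x_q=0$. Decompose each $f^q$ into polynomially many simple paths, discarding cycles; if $z_q=z_{\pi(q)}$, use the trivial path. Each of these paths is an \emph{item} $\xi$ \emph{at $q$}. If it carries flow $x_\xi$, its \emph{weight} is $x_\xi/x_{\pi(q)}$.

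A \emph{chain from $p$} is a sequence of items, the first at a child of $p$ and each later one at a child of the previous node. It \emph{ends} at the node of its last item, or at $p$ if it is empty. Its weight is the product of the weights of its items. The chains from $p$ with last item $\xi$ have total weight $x_\xi/x_p$, provided $\xi$ lies strictly below $p$. Thus \eqref{lp:load} and \eqref{lp:cover} give:
\begin{itemize}
\item[(L)] The chains from $p$ whose last item loads $v$ have total weight at most $B_v$.
\item[(C)] Summing weight times $y^t_q/x_q$ over the chains from $p$, where $q$ is the end of the chain, gives at most $1$.
\end{itemize}

\subsection{The rounding algorithm}

Let $N=\lceil2\ln(10k)\rceil$, $L=\max\{D,N,\ln(20n)\}$ and $s=\lceil\log_2D\rceil$. Set $\eta_\tau=2$ for $\tau<s$ and $\eta_\tau=1$ otherwise.

At each time $\tau=0,\dots,D$ there are some \emph{tokens} on the nodes of $\bfT$ and a set $O_\tau\subseteq V$ of \emph{closed} vertices. Initially there are $N$ tokens on the root, and $O_0=\emptyset$. A chain is \emph{live} at time $\tau$ if it starts at a token of time $\tau$ and none of its items loads a vertex of $O_\tau$. It is counted once for each such token. Let $X^\tau_\xi$ be the total weight of the live chains with last item $\xi$, and let $\lambda_v^\tau=\sum_{\xi\text{ loads }v}X_\xi^\tau$. Step $\tau$, for $\tau<D$, is as follows.
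\begin{enumerate}
\item Let $O_{\tau+1}=\{v:\lambda_v^0+\dots+\lambda_v^\tau\ge LB_v\}$.
\item Call a nonempty live chain \emph{ripe} if it has only one item or its last item loads a vertex of $O_{\tau+1}$. Let $\hat X_\xi^\tau$ be the total weight of the ripe chains with last item $\xi$.
\item Independently for each $\xi$, round $\eta_\tau\hat X^\tau_\xi$ up or down to an integer $n_\xi^\tau$, preserving its expectation. Put $n_\xi^\tau$ tokens of time $\tau+1$ on the node of $\xi$.
\end{enumerate}
Finally, apply Theorem~\ref{thm:lnss} to the set $R$ of labels of all tokens of all times, with $b_v=\lceil\kappa+1+40LB_v\rceil$.

We store tokens as counts and compute $X^\tau$ and $\hat X^\tau$ by a top-down pass over $\bfT$, so the running time is polynomial. A token of time $\tau$ has depth at least $\tau$, so $X^D=0$. Below, $\E_\tau$ is the expectation conditioned on everything before the random choices of step $\tau$. Since $n_\xi^\tau$ is a sum of independent Bernoulli variables, for any real numbers $a_\xi$ fixed before these choices,
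\begin{equation}\label{eq:mgf}
\E_\tau\Big[\exp\Big(\sum_\xi a_\xi n_\xi^\tau\Big)\Big]\le\exp\Big(\eta_\tau\sum_\xi\hat X_\xi^\tau(\bfe^{a_\xi}-1)\Big).
\end{equation}

\begin{obs}\label{obs:mass}
$\E_\tau[n_\xi^\tau+X_\xi^{\tau+1}]=\eta_\tau X_\xi^\tau$ for every item $\xi$.
\end{obs}
\begin{proof}
Cut a nonempty live chain after its last item that loads a vertex of $O_{\tau+1}$, or after its first item if there is no such item. This is a bijection onto the pairs consisting of a ripe chain and a continuation that loads no vertex of $O_{\tau+1}$. Among the chains with last item $\xi$, those with an empty continuation account for $n_\xi^\tau$, and the others for $X_\xi^{\tau+1}$.
\end{proof}

\subsection{Analysis of group coverage}

\begin{lemma}\label{lem:cover}
With probability at least $0.9$, $R$ meets every group.
\end{lemma}
\begin{proof}
Fix $t$. Let $Y^\tau$ be the sum of weight times $y_q^t/x_q$ over all chains live at time $\tau$, including the empty ones, where $q$ is the end of the chain. Then $Y^0=N$.

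Suppose that no token of time $\tau$ has its label in $S_t$. Then empty chains contribute nothing to $Y^\tau$, and Observation~\ref{obs:mass} gives $\E_\tau[Y^{\tau+1}]=\eta_\tau Y^\tau$. By (C), $Y^{\tau+1}=\sum_\xi a_\xi n_\xi^\tau$ with $a_\xi\in[0,1]$ determined by $O_{\tau+1}$. For $\theta>0$ we have $1-\bfe^{-\theta a_\xi}\ge a_\xi(1-\bfe^{-\theta})\ge a_\xi\theta/(1+\theta)$, so \eqref{eq:mgf} yields
\[
\E_\tau\big[\exp(-\theta Y^{\tau+1})\big]\le\exp\Big(-\frac{\eta_\tau\theta}{1+\theta}\,Y^\tau\Big).
\]
Define $\theta_D=1$ and $\theta_\tau=\eta_\tau\theta_{\tau+1}/(1+\theta_{\tau+1})$. By backward induction, the conditional probability that no token of time $\tau$ or later has its label in $S_t$ is at most $\exp(-\theta_\tau Y^\tau)$. The base case holds because $Y^D=0$ unless a token of time $D$ has such a label.

Now $1/\theta_s=1+D-s$, and each of the first $s$ steps halves $1/\theta-1$. Hence $1/\theta_0\le1+D/2^s\le2$, and $S_t$ is missed with probability at most $\bfe^{-N/2}\le1/(10k)$.
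\end{proof}

\subsection{Bounds on cost and load}

It remains to exhibit a vector $w$ for Theorem~\ref{thm:lnss}. Give each item the capacity
\[
u_\xi=\sum_{\tau<D}\Big(n_\xi^\tau+\frac2LX_\xi^\tau\Big),
\]
and give each arc the total capacity of the items that contain it. Call the resulting vector on arcs $u$.

\begin{lemma}\label{lem:load}
With probability at least $0.8$, we have $\cost(u)\le60DN\alpha\cdot\opt$, and for every $v$ the ordinary arcs entering $v$ have total capacity at most $40LB_v$.
\end{lemma}
\begin{proof}
We have $X_\xi^0=Nx_\xi$ and $\prod_\tau\eta_\tau\le2D$. Divide Observation~\ref{obs:mass} by $\eta_0\cdots\eta_\tau$ and telescope. This shows that each $\E[X_\xi^\tau]$, and also $\E[\sum_\tau n_\xi^\tau]$, is at most $2DNx_\xi$. As $L\ge D$, we get $\E[u_\xi]\le6DNx_\xi$. By Markov's inequality, the cost bound fails with probability at most $0.1$.

Fix $v$. By (L), $\lambda_v^0\le LB_v$. If $v\in O_{\tau+1}$, then $\lambda_v^{\tau+1}=0$. Otherwise $\lambda^\tau_v<LB_v$, so $\E_\tau[\lambda_v^{\tau+1}]\le2LB_v$ by Observation~\ref{obs:mass}. Moreover $\lambda_v^{\tau+1}=\sum_\xi a_\xi n_\xi^\tau$ with $a_\xi\in[0,B_v]$, by (L). Applying \eqref{eq:mgf} to $a_\xi/B_v$ gives
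\[
\Pr[\lambda_v^{\tau+1}>6LB_v]\le\exp\big(2(\bfe-1)L-6L\big)\le\bfe^{-2L}.
\]
The sum $\sum_\tau\lambda_v^\tau$ stops growing once it reaches $LB_v$. So it is at most $7LB_v$, except with probability $D\bfe^{-2L}\le\bfe^{-L}$.

Let $Z^\tau=\sum_{\xi\text{ loads }v}n_\xi^\tau$. Since $\hat X^\tau\le X^\tau$, \eqref{eq:mgf} gives $\E_\tau[\exp(Z^\tau-2(\bfe-1)\lambda_v^\tau)]\le1$. Hence $\sum_\tau Z^\tau\le2(\bfe-1)\sum_\tau\lambda_v^\tau+L$, except with probability $\bfe^{-L}$. When both bounds hold, the capacity in question is at most $26LB_v+14B_v\le40LB_v$. The failure probability over all $v$ is at most $2n\bfe^{-L}\le0.1$.
\end{proof}

\subsection{From capacities to a tree}

Call $v$ \emph{connected} under $u$ if $u(\delta^+(W))\ge1$ for all $W$ with $v\in W$ and $r\notin W$.

\begin{lemma}\label{lem:connected}
Every vertex of $R$ is connected under $u$.
\end{lemma}
\begin{proof}
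We show by induction on $\tau$ that the vertices of $O_\tau$ and the labels of the tokens up to time $\tau$ are connected. This is trivial for $\tau=0$.

Let $v\in O_{\tau+1}$, $v\in W$ and $r\notin W$. We may assume that $W$ contains no label of a token of time at most $\tau$. Consider a chain that is live at a time $\tau'\le\tau$ and whose last item loads $v$. Its paths form a walk through $v$ to the label of a token, so it has a \emph{crossing} item, meaning one with an arc in $\delta^+(W)$. By (L), the chains of this kind that contain a given item $\xi$ have total weight at most $(1+B_v)X_\xi^{\tau'}\le2B_vX_\xi^{\tau'}$. Therefore
\[
LB_v\le\sum_{\tau'\le\tau}\lambda_v^{\tau'}\le2B_v\sum_{\xi\text{ crossing}}\ \sum_{\tau'\le\tau}X_\xi^{\tau'}\le LB_v\cdot u(\delta^+(W)),
\]
and $v$ is connected.

A token of time $\tau+1$ comes from an item $\xi$ with $u_\xi\ge1$. The path of $\xi$ starts at the label of this token. It either ends at the label of a token of time $\tau$ or visits $O_{\tau+1}$. In both cases the new label is connected.
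\end{proof}

The next lemma is a form of Lov\'asz's flame theorem~\cite{Lov}. We include its short proof.

\begin{lemma}\label{lem:flame}
There is $u'$ with $0\le u'\le u$ in which at most one unit of capacity leaves each vertex, and under which every vertex that is connected under $u$ stays connected.
\end{lemma}
\begin{proof}
The function $g_u(W)=u(\delta^+(W))+\mathbf 1[r\in W]$ is submodular. Let $\phi(v)=\min_{W\ni v}g_u(W)$. Then $\phi(v)\le g_u(V)=1$, with equality exactly when $v$ is connected. Choose $u'\le u$ of least total capacity among those that leave $\phi$ unchanged, and write $g=g_{u'}$.

Fix $v$, and let $W_v\ni v$ be a smallest set with $g(W_v)=\phi(v)$. Consider an arc with tail $v$ and positive capacity in $u'$. By minimality, it leaves some set $W$ with $g(W)=\phi(v')$ for a vertex $v'\in W$. Then
\[
g(W\cap W_v)\le g(W)+g(W_v)-g(W\cup W_v)\le\phi(v).
\]
So $W_v\subseteq W$, and the arc also leaves $W_v$. Hence the capacity leaving $v$ is at most $g(W_v)\le1$.
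\end{proof}

Apply $\kappa$-realizability to the free part of $u'$. Add to each edge the capacities of its two ordinary arcs, and truncate all entries at $1$. The resulting $w$ has $c\cdot w\le\cost(u)$, and it satisfies the cut conditions for $R$ by Lemmas~\ref{lem:connected} and~\ref{lem:flame}. On the event of Lemma~\ref{lem:load}, it also has $w(\delta(v))\le\kappa+1+40LB_v$. Since $N=O(\log k)$ and $L=O(\log(nk))$, Theorem~\ref{thm:lnss} and Lemma~\ref{lem:cover} complete the proof of Theorem~\ref{thm:selection}.

\section{A Reduction with Logarithmic Loss in Cost}\label{sec:cost}

In this section we prove Theorem~\ref{thm:cost}, by applying Theorem~\ref{thm:selection} with $\alpha,\beta=O(\log n)$ and $\kappa=O(\log^2n)$. Let $J=\lceil\log_2(20n)\rceil$, $h=J+\lceil\log_2n\rceil$ and $m=C\lceil\log_2n\rceil$, for a sufficiently large constant $C$.

\subparagraph{Construction of the Backbone.}
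We build sets of \emph{sources} $V=U_0\supseteq U_1\supseteq\dots\supseteq U_J$ and edge sets $\emptyset=F_0\subseteq F_1\subseteq\dots\subseteq F_J$. Each vertex has a \emph{level}, initially $0$, and for each $i$ an \emph{$i$-counter}, initially $0$. Counters are never reset. Phase $\rho=0,\dots,J-1$ consists of rounds $(\rho,0),\dots,(\rho,h)$, followed by a sampling step.

The \emph{terminals} of round $(\rho,i)$ are the vertices of level $i$ at its start. The round grows a tree $T_z$ from each $z\in U_\rho$, starting with $T_z=\{z\}$. Its \emph{working graph} $\Gamma$ consists of $F_\rho$, the edges of these trees, and the edges of $G$ whose ends both currently have level at most $i$. The \emph{list} of a vertex $x$ contains the sources of $U_\rho$ that $x$ can reach in $\Gamma$, sorted by distance and then by index. For each terminal $v$ in turn, we do the following.
\begin{enumerate}
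\item For each source $z$ among the first $m$ in the list of $v$, follow a shortest $v$--$z$ path in $\Gamma$ until it first meets $T_z$, say at $x$. Add this part of the path to $T_z$, and increase the $i$-counter of $x$ by one.
\item Promote to level $i+1$ every vertex of level at most $i$ whose $i$-counter is at least $4m$.
\end{enumerate}
After the last round of the phase, put each member of $U_\rho$ into $U_{\rho+1}$ independently with probability $1/2$. Then, for each round of the phase and each of its terminals $v$, find the first $z\in U_{\rho+1}$ among the $m$ sources handled for $v$. If there is one, \emph{keep} the $v$--$z$ path in that round's tree $T_z$. The set $F_{\rho+1}$ is $F_\rho$ together with the kept paths. The \emph{backbone} is $F=F_J$.

During a round, $\Gamma$ only loses edges, and it never loses a tree edge. So paths to $z$ in $T_z$ remain shortest paths, and the sources handled for a terminal remain the first $m$ of its list. From now on, $\Gamma$ and the lists refer to the end of the round. The triangle inequality gives:
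\begin{itemize}
\item[($*$)] If $x$ lies on a shortest $v$--$z$ path, then every source that precedes $z$ in the list of $x$ also precedes $z$ in the list of $v$.
\end{itemize}

\begin{lemma}\label{lem:backbone}
All levels stay below $h$, and $F$ has maximum degree $O(\log^2n)$.
\end{lemma}
\begin{proof}
Let $N_{\rho,i}$ count the vertices that have had level $i$ at some time up to the end of phase $\rho$. Each terminal adds at most $m$ to the counters in a round, and each promotion requires $4m$. So $N_{\rho,i+1}\le\frac14\sum_{\rho'\le\rho}N_{\rho',i}$. By induction on $i$ we get $N_{\rho,i}\le n2^{\rho-i}$, which is less than $1$ for $i\ge h$.

Fix $x$ and $i$. We count the edges at $x$ that the rounds $(\cdot,i)$ add to the backbone. The degree of $x$ in a tree $T_z$ is at most $2$ plus the number of counter increases that this tree causes at $x$. There are three kinds of round.
\begin{itemize}
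\item Suppose that $x$ has level at most $i$ at the end of the round. By $(*)$, all kept paths through $x$ lead to the first member of $U_{\rho+1}$ in the list of $x$, so they lie in one tree. All such rounds together add at most $2J+4m$ edges.
\item In at most one round, $x$ is promoted to level $i+1$. At that moment its counter is below $5m$, and by $(*)$ it lies in at most $m$ trees. So it has at most $7m$ tree edges. Afterwards, $\Gamma$ has no other edges at $x$ outside $F_\rho$.
\item If $x$ has level above $i$ at the start of the round, then all its edges in $\Gamma$ are in $F_\rho$, and nothing is added.
\end{itemize}
Summing over $i$, the degree of $x$ is at most $(h+1)(2J+11m)$.
\end{proof}

The free arcs of $\vec G$ are both orientations of each $e\in F$, with cost $c_e$. Given capacities on them, let $w_e$ be the sum over the two orientations, truncated at $1$. This shows that $\vec G$ is $O(\log^2n)$-realizable.

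\subparagraph{Bunches.}
The \emph{bunch} $\Bun_{\rho,i}(x)$ is the part of the list of $x$ in round $(\rho,i)$ before its first member of $U_{\rho+1}$, or the whole list if there is no such member. A \emph{staircase} is a set of pairs $(\rho,i)$ in which any two pairs are comparable coordinatewise.

\begin{lemma}\label{lem:bunch}
With probability at least $0.9$, we have $U_J=\emptyset$, and for every $x$ and every staircase, the union of the bunches of $x$ over the staircase has fewer than $m$ elements.
\end{lemma}
\begin{proof}
We have $\Pr[U_J\ne\emptyset]\le n2^{-J}\le0.05$. There are at most $2^{J+h}$ maximal staircases, each with $J+h$ pairs. Fix one of them and a vertex $x$. For each pair in increasing order, scan the list of $x$ up to its first sampled source, and record each sampling coin the first time it is seen.

The lists of a phase are fixed before its coins are tossed, so the recorded coins are independent and fair. Each pair records at most one head, and each element of the union records a tail. Thus the size of the union is dominated by the number $Z$ of tails before the $(J+h)$-th head. Since $\E[(3/2)^Z]=2^{J+h}$, the total failure probability is at most $n4^{J+h}(2/3)^m\le0.05$.
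\end{proof}

We assume this event from now on. The \emph{rank} $\rho(z)$ is the largest $\rho$ with $z\in U_\rho$. Order the vertices by rank and then by index, and denote this order by $\preceq$. Let $\dist(K,z)$ be the distance in $F_{\rho(z)}$ from the vertices of an interval $K$ to $z$. Let $\ell_\rho(K)$ be the largest level in $K$ at the end of phase $\rho$. It is nondecreasing in both $\rho$ and $K$.

\begin{lemma}\label{lem:stable}
Let $z$ have rank $\rho$ and $\dist(K,z)<\infty$. Suppose that $\dist(K,z')>\dist(K,z)+2\len(K)$ for all $z'$ of larger rank. Then $z\in\Bun_{\rho,\ell_\rho(K)}(x)$ for every $x\in K$.
\end{lemma}
\begin{proof}
Let $i=\ell_\rho(K)$, and consider round $(\rho,i)$. Its graph $\Gamma$ contains $F_\rho$ and the part of the tour within $K$. A vertex $v\in K$ with level $i$ at the end of the phase was a terminal of this round.

We have $d_\Gamma(x,z)\le\dist(K,z)+\len(K)$. If $z$ is not in the bunch of $x$, then some member of $U_{\rho+1}$ is at least as close to $x$. So the first member $z'$ of $U_{\rho+1}$ in the list of $v$ satisfies $d_\Gamma(v,z')\le\dist(K,z)+2\len(K)$. The bunch of $v$ has fewer than $m$ elements, so a shortest $v$--$z'$ path was kept. This path lies in $F_{\rho+1}\subseteq F_{\rho(z')}$, which contradicts the hypothesis.
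\end{proof}

\subparagraph{Construction of the Candidate Tree.}
A sequence $z_1\succeq\dots\succeq z_s$ is \emph{$x$-monotone} if there are $i_1\ge\dots\ge i_s$ with $z_a\in\Bun_{\rho(z_a),i_a}(x)$ for all $a$. A sequence $(z_1,\dots,z_d,x)$ is \emph{admissible} if there are positive integers $\omega_1,\dots,\omega_d$ with sum at most $m$ that have the following property. For each $\omega\ge1$ and each residue $b$ modulo $\omega$, the $z_a$ with $\omega_a=\omega$ and $a\equiv b\pmod\omega$ form an $x$-monotone sequence.

The nodes of $\bfT$ are the prefixes of admissible sequences. The parent of a prefix is obtained by deleting its last entry, and its label is that entry. The empty prefix is the root. The height is at most $m+1$.

\begin{lemma}
$\bfT$ has polynomial size and can be built in polynomial time.
\end{lemma}
\begin{proof}
Consider an $x$-monotone sequence of length $s$. Its ranks can be chosen in at most $\binom{m+s}{s}$ ways, and so can its levels $i_a$. These choices form a staircase, and the sequence is then a multiset from a set of fewer than $m$ vertices. So there are at most $\binom{m+s}{s}^3$ such sequences. The series $\sum_s\binom{m+s}sy^s=(1-y)^{-m-1}$ at $y=2^{-\omega}$ gives
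\[
\binom{m+s}{s}\le2^{\omega s}\exp\big(2(m+1)2^{-\omega}\big).
\]
Fix $x$ and one of the $2^m$ choices of $(\omega_a)_a$, and multiply over all classes $(\omega,b)$. Since $\sum_a\omega_a\le m$ and $\sum_\omega\omega2^{-\omega}=2$, there are at most $(2^m\bfe^{4(m+1)})^3$ sequences. The total is $n2^{O(m)}=n^{O(1)}$, and running through these choices enumerates them.
\end{proof}

\subparagraph{Construction of a Selection.}
Split the tour recursively into halves, down to single positions. For a proper interval $K$ and $\gamma>0$, the \emph{score} of a vertex $z$ is $2\rho(z)-\dist(K,z)/\gamma$. Let $\psi_\gamma(K)\in[0,2J]$ be the largest score. It is nondecreasing in both $\gamma$ and $K$.

Set $\gamma_K=3\len(K)$. Call $z$ \emph{good} for $K$ if its score at $\gamma_K$ is at least $\psi_{\gamma_K}(K)-1$. The \emph{center} $z(K)$ is the $\preceq$-largest good vertex. Finally, let
\[
\omega(K)=1+\lceil\psi_{2\gamma_K}(K)-\psi_{\gamma_K}(K)\rceil.
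\]

\begin{lemma}\label{lem:centers}
Let $K_1\supset\dots\supset K_d$ be the proper intervals of the recursion that contain a position $x$. Write $z_a$, $\omega_a$, $\gamma_a$ for $z(K_a)$, $\omega(K_a)$, $\gamma_{K_a}$. Then
\begin{itemize}
\item[(a)] $\sum_a\omega_a\le m$,
\item[(b)] $\dist(K_a,z_a)\le2\omega_a\gamma_a$,
\item[(c)] $z_a\preceq z_{a'}$ whenever $a'\le a-\omega_a$, and
\item[(d)] $(z_1,\dots,z_d,x)$ is admissible.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We have $2\gamma_a\le\gamma_{a-1}$, so $\psi_{2\gamma_a}(K_a)\le\psi_{\gamma_{a-1}}(K_{a-1})$. The sum telescopes to at most $2d+2J$. This is at most $m$, because $d\le1+\log_2(2n^2)$.

(b) Doubling $\gamma_a$ raises the score of $z_a$ by $\dist(K_a,z_a)/(2\gamma_a)$. The score starts at $\psi_{\gamma_a}(K_a)-1$ or more, and ends at $\psi_{2\gamma_a}(K_a)$ or less.

(c) By (b), $\gamma_{a'}\ge2^{\omega_a}\gamma_a\ge2\omega_a\gamma_a\ge\dist(K_{a'},z_a)$. So $z_a$ has score at least $2\rho(z_a)-1$ for $K_{a'}$. If $\psi_{\gamma_{a'}}(K_{a'})\le2\rho(z_a)$, then $z_a$ is good for $K_{a'}$. Otherwise a vertex of maximum score is good and has larger rank than $z_a$. In both cases $z_a\preceq z_{a'}$.

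(d) Since $z_a$ is good, every $z'$ of larger rank has $\dist(K_a,z')\ge\dist(K_a,z_a)+\gamma_a$. By Lemma~\ref{lem:stable}, $z_a\in\Bun_{\rho(z_a),i_a}(x)$ for $i_a=\ell_{\rho(z_a)}(K_a)$. Within a class $(\omega,b)$, the $z_a$ are nonincreasing by (c). The intervals shrink, so the $i_a$ are nonincreasing as well.
\end{proof}

Label a proper interval by its center and a single position by its vertex. By (d), the sequence of labels from the whole tour down to any interval is a node of $\bfT$. Select these nodes and the root. Every vertex of $T^*$ is a selected label, so all groups are covered.

Let $K'$ be a half of $K$. Its walk goes from its label by free arcs to a position of $K'$, then along the tour within $K$ by ordinary arcs, and then by free arcs to $z(K)$. The first part is omitted for a single position. By (b), the two free parts cost at most $6\omega(K')\len(K')$ and $6\omega(K)\len(K)$. The whole tour is joined to $r$ in the same way. If several intervals give the same node, we keep one of their walks.

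\subparagraph{Wrapping Up.}
The total cost of the walks is $O(\sum_K\omega(K)\len(K))$, where $K$ ranges over the proper intervals. By (a), each step of the tour is counted at most $m$ times in this sum, so $\alpha=O(\log n)$. Each position lies in at most $m$ proper intervals, so it is entered along the tour by at most $2m+1$ walks, and $\beta=2m+1$ suffices. Theorem~\ref{thm:selection} now proves Theorem~\ref{thm:cost}.

\section{A Reduction with Constant Load}\label{sec:degree}

In this section we prove Theorem~\ref{thm:degree}, by applying Theorem~\ref{thm:selection} with $\beta=2$ and $\kappa=O(\log n)$. The construction is independent of Section~\ref{sec:cost}. The backbone is now an average of many forests, and walks cross the tour mostly by free arcs.

We use the following consequence of the low-stretch spanning trees of Abraham and Neiman~\cite{AN} and the standard minimax argument~\cite{AKPW}. For any graph on at most $n$ vertices with positive costs, one can sample in polynomial time a spanning tree of each component, so that the ends of every edge $e$ are at expected distance at most $\sigma c_e$, where $1\le\sigma=O(\log n\log\log n)$. Any better bound on $\sigma$ carries over to our cost ratio; see the recent preprint~\cite{Haj}, on which we do not rely.

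\subparagraph{Construction of the Levels.}
Let $V_0=V$ and $M=100n^5$. Given a nonempty $V_i$, start with $V_{i+1}=\emptyset$ and all counters at zero. For $\tau=1,\dots,M$, do the following.
\begin{enumerate}
\item Sample a forest of $G-V_{i+1}$ as above. Repeatedly delete leaves that are not in $V_i$, and call the result $F_i^\tau$.
\item Add $\max\{0,\deg_{F_i^\tau}(v)-2\}$ to the counter of each $v$. Put into $V_{i+1}$ every vertex whose counter is at least $2M$.
\end{enumerate}
All leaves of $F_i^\tau$ lie in $V_i$, so one iteration adds at most $|V_i|$ to the counters in total. Thus $|V_{i+1}|\le|V_i|/2$, and the last nonempty set has an index $h\le\log_2n$. A counter never exceeds $2M+n$. So for each $i$, every vertex has average degree at most $5$ in the forests $F_i^1,\dots,F_i^M$.

The \emph{level} of $v$ is the largest $i$ with $v\in V_i$. Let $G_i$ be the subgraph induced by the vertices of level at most $i$, and let $d_i$ be its metric.

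\begin{lemma}\label{lem:stretch}
With probability at least $0.95$, the following holds for all $i$. Any two vertices $v,v'$ of level $i$ with $d_i(v,v')<\infty$ are joined in every $F_i^\tau$, and their average distance in these forests is at most $2\sigma d_i(v,v')$.
\end{lemma}
\begin{proof}
The \emph{stretch} of an edge $e$ in an iteration is the distance between its ends in the sampled forest, divided by $c_e$. We set it to $0$ if $e$ is no longer in $G-V_{i+1}$. It lies in $[0,n^2]$ and has conditional mean at most $\sigma$. By Azuma's inequality, its average exceeds $2\sigma$ with probability at most $\exp(-M/(2n^4))=\bfe^{-50n}$. Take a union bound over all $e$ and $i$.

A shortest $v$--$v'$ path in $G_i$ avoids the final set $V_{i+1}$, so it is present in every iteration. The forest path between $v,v'\in V_i$ survives the deletion of leaves. Summing over the edges of the shortest path proves the lemma.
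\end{proof}

\subparagraph{Construction of the Free Arcs.}
Suppose that the component of $x$ in $G_i$ has a vertex of level $i$. Let $\nu_i(x)$ be the nearest one, with ties broken by index. The function $\nu_i$ is constant along any shortest path in $G_i$ from $\nu_i(x)$ to $x$. For each $i$ we create two kinds of free arc:
\begin{itemize}
\item a \emph{forest arc} $(v,v')$ of cost $2\sigma d_i(v,v')$, for all distinct $v,v'$ of level $i$ with $d_i(v,v')<\infty$;
\item a \emph{cell arc} $(\nu_i(x),x)$ of cost $d_i(\nu_i(x),x)$, whenever $\nu_i(x)$ is defined and differs from $x$.
\end{itemize}

\begin{lemma}
On the event of Lemma~\ref{lem:stretch}, $\vec G$ is $7(h+1)$-realizable.
\end{lemma}
\begin{proof}
Let capacities be given, and fix $i$. Route the forest arcs of level $i$ through $F_i^\tau$, truncate the total on each edge at $1$, and average over $\tau$. The resulting vector costs no more than these arcs and has degree at most $5$. On each cut, its value is at least the smaller of $1$ and the capacity of these arcs leaving the cut.

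Route the cell arcs of level $i$ along shortest paths in $G_i$. All those that visit a vertex $x$ have the same tail $\nu_i(x)$. So they have total capacity at most $1$, and they add at most $2$ to the degree of $x$. The sum of all these vectors is the required $w$.
\end{proof}

\subparagraph{Construction of the Candidate Tree.}
Let $J=\lceil\log_2(2n^2)\rceil$. For each vertex $z$ and each $j\in\{0,\dots,J\}$, draw an independent exponential variable $s_{j,z}$ of mean $1$. With probability at least $0.95$, all of them are at most $\Delta=\ln(20n(J+1))$.

For $x\in G_i$ and a vertex $z$ of level $i$ in the same component, let $\phi_{i,j}(x,z)=s_{j,z}-d_i(x,z)/2^j$. Let $C_{i,j}(x)$ be the set of such $z$ whose value is within $2$ of the maximum. It is empty if there is no such $z$.

Call $(z_1,\dots,z_d,x)$ \emph{admissible} if there are distinct pairs $(i_1,j_1)\ge\dots\ge(i_d,j_d)$, compared coordinatewise, with $z_a\in C_{i_a,j_a}(x)$ for all $a$. As before, $\bfT$ is the tree of prefixes of admissible sequences. Its height is at most $h+J+2$.

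\begin{lemma}
With probability at least $0.95$, $\bfT$ has polynomial size and can be built in polynomial time.
\end{lemma}
\begin{proof}
Fix the levels. We first bound $|C_{i,j}(x)|$ as in~\cite{MPVX}. Condition on which $b$ vertices have the largest values $\phi_{i,j}(x,\cdot)$, and on the values of all the others. By memorylessness, each of these $b$ values exceeds the next largest value by at least an independent exponential variable. So $\Pr[|C_{i,j}(x)|>b]\le(1-\bfe^{-2})^b$, and $\E|C_{i,j}(x)|\le\bfe^2$.

The sets for distinct pairs $(i,j)$ are independent. There are at most $4^{h+J+1}$ sequences of pairs, each of length at most $h+J+1$. Hence the expected number of ways to choose $x$, the pairs and the $z_a$ is at most $n(4\bfe^2)^{h+J+1}=n^{O(1)}$. We enumerate them, and abort if there are more than $20$ times this many. Markov's inequality finishes the proof.
\end{proof}

\subparagraph{Construction of a Selection.}
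For a proper interval $K$, let $i=i(K)$ be its largest level and let $j=j(K)=\lceil\log_2\len(K)\rceil$. Its \emph{splitters} are the last position of level $i$ in the left half and the first position of level $i$ in the right half. At least one of the two exists. The \emph{children} of $K$ are the splitters, as single positions, and the at most three maximal intervals formed by the remaining positions. Apply this rule recursively, starting from the whole tour.

Each child either lies within one half of $K$ or has no position of level $i$. So from $K$ to a proper child, neither $i$ nor $j$ increases, and at least one of them decreases.

Fix a splitter $y$ of $K$, and let the center $z(K)$ maximize $\phi_{i,j}(y,\cdot)$. Since $\phi_{i,j}(y,y)\ge0$, we have $d_i(y,z(K))\le2^j\Delta$. Every $x\in K$ has $d_i(x,y)\le2^j$. This has two consequences.
\begin{itemize}
\item The functions $\phi_{i,j}(x,\cdot)$ and $\phi_{i,j}(y,\cdot)$ differ by at most $1$, so $z(K)\in C_{i,j}(x)$.
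\item A forest arc from $z(K)$ to $\nu_i(x)$, followed by a cell arc, reaches $x$ at cost $O(\sigma\Delta\len(K))$. Likewise, each splitter reaches $z(K)$ by a forest arc of cost $O(\sigma\Delta\len(K))$. We omit any arc whose two ends coincide.
\end{itemize}

Label proper intervals by their centers and single positions by their vertices. By the first point, the sequences of labels are nodes of $\bfT$. Select them and the root. As before, all groups are covered.

The walk of a splitter of $K$ is its forest arc to $z(K)$. Any other child $K'$ has a position $x$ next to a splitter $y$. Its walk goes from its label to $x$ by free arcs, using the second point for $K'$ if $K'$ is proper. It then takes the ordinary arc $(x,y)$ and the forest arc from $y$ to $z(K)$. The center of the whole tour reaches $r$ by free arcs. Again we keep one walk for each node.

\subparagraph{Wrapping Up.}
Ordinary arcs enter only splitters. A position is a splitter at most once and has at most two neighbors on the tour, so $\beta=2$ suffices. Each proper interval $K$ accounts for cost $O(\sigma\Delta\len(K))$, and each step of the tour lies in at most $h+J+1$ proper intervals. Hence $\alpha=O(\sigma\log^2n)$.

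With probability at least $0.7-0.15>1/2$, Theorem~\ref{thm:selection} therefore gives a tree of cost $O(\sigma\log^3n\log k)\cdot\opt$ and degree $O(\log(nk))\cdot\db_v$ at every $v$. This proves Theorem~\ref{thm:degree}.

\end{document}
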